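\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Levi}{\mathscr{L}}
\newcommand{\Euc}{g_{\mathrm{Euc}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Invariant metrics without the Stein hypothesis]{Invariant metrics on weakly holomorphic homogeneous regular manifolds without the Stein hypothesis}
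\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zimmer showed that the Bergman and Kobayashi metrics are biLipschitz equivalent on weakly holomorphic homogeneous regular (wHHR) manifolds which are Stein. We remove the Stein hypothesis. We also answer a question of his by showing that every wHHR manifold has a complete K\"ahler--Einstein metric biLipschitz to both. The main step is to construct such a K\"ahler--Einstein metric on any complex manifold whose Kobayashi metric is uniformly comparable to the Euclidean metric in a coordinate ball about each point.
\end{abstract}

\maketitle

\section{Introduction}

A complex manifold need not have a Bergman metric or a complete K\"ahler--Einstein metric, and when these exist they need not be comparable to the Kobayashi metric. Comparison theorems are known for several families, including
\begin{enumerate}
\item pseudoconvex domains of finite type in $\Cb^2$~\cite{Cat},
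\item simply connected complete K\"ahler manifolds with pinched negative curvature~\cite{WY},
\item holomorphic homogeneous regular manifolds~\cite{LSY,Yeu}.
\end{enumerate}
Zimmer~\cite{Zim} placed all three in a single class. Below, $\Bb\subset\Cb^m$ is the unit ball, $\Levi$ is the Levi form, and manifolds are connected.

\begin{definition}[\cite{Zim}]\label{defn:wHHR}
A complex $m$-manifold $M$ is \emph{weakly holomorphic homogeneous regular} (\textsf{wHHR}) with constant $s>0$ if each $x\in M$ admits a holomorphic embedding $\Phi:\Bb\to M$ and a $\mathcal C^2$ plurisubharmonic function $\phi:M\to[0,1]$ with $\Phi(0)=x$ and $\Levi(\phi\circ\Phi)\geq s^2\Euc$.
\end{definition}

A complete metric has \emph{bounded geometry} if its injectivity radius is positive and its curvature tensor and each covariant derivative of that tensor are bounded. The main theorem of~\cite{Zim} says that on a \textsf{wHHR} manifold \emph{which is Stein}, the Bergman metric is complete, has bounded geometry, and is biLipschitz to the Kobayashi metric. That paper also asks whether a \textsf{wHHR} manifold, perhaps assumed Stein, has a complete K\"ahler--Einstein metric comparable to these two. We show that the Stein hypothesis is unnecessary and that the answer is yes.

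\begin{theorem}[see Section~\ref{sec:bergman} below]\label{thm:main}
If $M$ is a \textsf{wHHR} $m$-manifold with constant $s$, then:
\begin{enumerate}
\item The Bergman metric of $M$ exists, is complete, and has bounded geometry.
\item $M$ has a complete K\"ahler metric $g$ with $\Ric(g)=-g$ and bounded geometry.
\item The Bergman metric, the Kobayashi metric, and $g$ are pairwise $C$-biLipschitz, where $C$ depends only on $m$ and $s$.
\end{enumerate}
\end{theorem}

In~\cite{Zim} the Stein hypothesis is used to solve the $\bar\partial$-equation. A complete K\"ahler metric would serve equally well, see~\cite{Dem82,BD}, but Definition~\ref{defn:wHHR} does not visibly provide one. Our task is to construct it. We do not decide whether \textsf{wHHR} manifolds are always Stein, which is another question in~\cite{Zim}.

\subsection{A more general statement}
The construction uses only the Kobayashi metric $k_M$.

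\begin{definition}\label{defn:UH}
A complex $m$-manifold $M$ is \emph{uniformly hyperbolic} with constant $a>0$ if each $x\in M$ admits a holomorphic embedding $\Phi:\Bb\to M$ with $\Phi(0)=x$ and
\[
k_M(\Phi(z);d\Phi_zX)\geq a|X|\qquad\text{for all } z\in\Bb,\ X\in\Cb^m.
\]
\end{definition}

Examples are \textsf{wHHR} manifolds (Lemma~\ref{lem:sibony}), compact Kobayashi hyperbolic manifolds (by~\cite{Roy}), and covers of either.

\begin{theorem}[see Section~\ref{sec:KE} below]\label{thm:KE}
If $M$ is a uniformly hyperbolic $m$-manifold with constant $a$, then $M$ has a complete K\"ahler metric $g$ with $\Ric(g)=-g$ and bounded geometry, which is $C(m,a)$-biLipschitz to the Kobayashi metric.
\end{theorem}

\begin{remark}
The hypothesis is also necessary. A complete K\"ahler metric with bounded geometry has uniform holomorphic coordinate balls~\cite[Theorem 9]{WY}, so any manifold with such a metric biLipschitz to $k_M$ is uniformly hyperbolic.
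\end{remark}

\subsection{Earlier work}
For compact $M$, Theorem~\ref{thm:KE} amounts to Kobayashi's conjecture that the canonical bundle of a compact hyperbolic manifold is ample. This was recently proved by OpenAI~\cite{OAI} for K\"ahler manifolds, and then in general by Li--Sun--Wang--Zhou~\cite{LSWZ} and by Qin--Tian~\cite{QT}. The method of~\cite{OAI} is to maximize a functional on holomorphic discs and to vary the maximizer along a holomorphic frame which is unitary on the boundary. This gives a lower bound for volume forms, see also~\cite{Zha}. Sections~\ref{sec:discs} and~\ref{sec:weak} are a non-compact, non-K\"ahler version of that method.

In~\cite{OAI,LSWZ} the volume bound shows that the canonical bundle is big, and ampleness then comes from the cone theorem. These global tools are not available on a non-compact manifold. The main new part of this paper is Sections~\ref{sec:approx} and~\ref{sec:null}, which obtain strict positivity by uniform local estimates. For non-compact manifolds, Wu--Yau~\cite{WY} compared the Kobayashi and K\"ahler--Einstein metrics starting from a complete K\"ahler metric with pinched negative holomorphic sectional curvature.

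\subsection{Outline}
Perron's method gives a bounded semipositive weight $\psi$ on the canonical bundle whose Monge--Amp\`ere measure is bounded below. We introduce a quantity $\sigma(\epsilon)$ which measures how nearly $\psi$ can be harmonic along a disc of definite size. Section~\ref{sec:approx} shows that $\psi$ is locally approximable from below, up to an error $\sigma(\epsilon)$, by weights with curvature at least a multiple of $\epsilon$. Section~\ref{sec:null} shows that $\sigma(\epsilon)=o(\epsilon)$. The local weights can then be patched to give a complete K\"ahler metric.

\section{Preliminaries}

\subsection{Notation}
We write $\Db$ for the unit disc and $\Tb$ for its boundary. Integrals over $\Tb$, and integrals $\int_\Bb\cdots d\xi$, are taken with respect to normalized Lebesgue measure. For a Hermitian form $\alpha$ we write $\alpha(X)=\alpha(X,\bar X)$. If $V$ is a frame or a matrix with columns $V_j$, then
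\[
\alpha(V)=\sum_j\alpha(V_j),\qquad |V|^2=\sum_j|V_j|^2.
\]
The Bedford--Taylor operator $\MA$ is normalized so that $\MA(v)=\det\Levi(v)\,d\Leb$ for smooth $v$.

From Section~\ref{sec:reference} through Section~\ref{sec:KE}, $M$ is uniformly hyperbolic with constant $a$. The positive constants $C,c$ depend only on $m$ and $a$ and may change from line to line. Further dependence is indicated by a subscript.

\subsection{Results from the literature}

\begin{theorem}[{\cite[Theorem 1.2]{For}}]\label{thm:linear}
If $f:\overline\Db\to M$ is continuous and holomorphic on $\Db$, then a neighborhood of its graph in $\Cb\times M$ has holomorphic coordinates of the form $(t,x)\mapsto(t,z(t,x))\in\Cb\times\Cb^m$.
\end{theorem}

We call these \emph{linear coordinates along $f$}.

\begin{theorem}[\cite{WM}]\label{thm:WM}
If $A$ is a measurable, positive definite matrix function on $\Tb$ with $A$ and $A^{-1}$ bounded, then there is a holomorphic matrix function $V$ on $\Db$, with $V$ and $V^{-1}$ bounded, such that $V^*AV=\mathrm{Id}$ a.e.\ on $\Tb$.
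\end{theorem}

\begin{theorem}\label{thm:pluri}
Let $\Omega\subset\Cb^m$ be a ball.
\begin{enumerate}
\item \textup{(\cite{Pol,BT})} Let $o$ be continuous and bounded below on $\Omega$, and let $U$ be its largest plurisubharmonic minorant. Then $U(z)=\inf\int_\Tb o\circ f$, over all $f:\overline\Db\to\Omega$ holomorphic near $\overline\Db$ with $f(0)=z$. Moreover $\MA(U)=0$ on $\{U<o\}$.
\item \textup{(\cite{BT})} If $v_1,v_2$ are bounded and plurisubharmonic and $v_1\geq v_2$ near $\partial\Omega$, then $\int_{\{v_1<v_2\}}\MA(v_2)\leq\int_{\{v_1<v_2\}}\MA(v_1)$.
\item \textup{(\cite[Section 1.1]{EGZ})} Let $v$ be bounded and upper semicontinuous, and let $\kappa>0$. Suppose $\Levi(q)\geq0$ and $\det\Levi(q)\geq\kappa$ at every point where a $\mathcal C^2$ function $q$ touches $v$ from above. Then $v$ is plurisubharmonic, $\MA(v)\geq\kappa\Leb$, and the mollifications $\tilde v$ of $v$ satisfy $\det\Levi(\tilde v)\geq\kappa$.
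\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.4]{CY}}]\label{thm:CY}
Let $g_0$ be a complete K\"ahler metric and $F$ a smooth function. Suppose that every point is the center of a holomorphic coordinate ball $\Bb$ in which $g_0$ is uniformly comparable to $\Euc$, and $g_0$ and $F$ have uniformly bounded derivatives of each order $k\geq 0$. Then there is a function $\varphi$, with bounded derivatives of each order $k\geq0$, such that $g=g_0+\Levi(\varphi)$ is uniformly comparable to $g_0$ and $\det g=e^{\varphi+F}\det g_0$. The bounds depend only on $m$ and the given bounds.
\end{theorem}

\begin{theorem}[{\cite[Th\'eor\`eme 5.1]{Dem82}}]\label{thm:L2}
Let $g$ be a complete K\"ahler metric, and let $\lambda$ be plurisubharmonic with $\Levi(\lambda)\geq\kappa g$ for a continuous function $\kappa\geq0$. If $T$ is a smooth $\bar\partial$-closed $(m,1)$-form with compact support in $\{\kappa>0\}$, then there is an $(m,0)$-form $F$ with $\bar\partial F=T$ and
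\[
\int|F|_g^2e^{-\lambda}dV_g\leq\int\kappa^{-1}|T|_g^2e^{-\lambda}dV_g,
\]
provided the last integral is finite.
\end{theorem}

\subsection{A reference metric}\label{sec:reference}

\begin{lemma}\label{lem:charts}
There are a complete Hermitian metric $h$ on $M$ and holomorphic embeddings $\Phi_x:2\Bb\to M$ with $\Phi_x(0)=x$, for $x\in M$, such that:
\begin{enumerate}
\item $c|X|_h\leq k_M(x;X)\leq C|X|_h$ for all $X\in T_xM$.
\item $c\Euc\leq\Phi_x^*h\leq C\Euc$, and the derivatives of $\Phi_x^*h$ of order $k$ are bounded by $C_k$.
\item There are points $x_i$ such that the sets $\Phi_{x_i}(\frac1{10}\Bb)$ cover $M$ and each point lies in at most $C$ of the sets $\Phi_{x_i}(\Bb)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the embeddings $\Phi_x$ of Definition~\ref{defn:UH}. On $\frac12\Bb$ we have $a|X|\leq\Phi_x^*k_M(X)\leq2|X|$, and also $a\leq1$. So the Kobayashi balls $B(x,r)$ satisfy
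\[
B(x,ar)\subset\Phi_x(r\Bb)\subset B(x,2r)\qquad(0<r\leq\tfrac12).
\]
In particular the Kobayashi distance is complete, and a $\rho$-separated subset of $B(x,a/2)$ has at most $C_\rho$ points.

Choose a maximal $a^2/16$-separated set $\{y_j\}$, and a smooth $\chi\geq0$ supported in $\frac a8\Bb$ and equal to $1$ on $\frac a{16}\Bb$. Then $h=\sum_j(\Phi_{y_j})_*(\chi\Euc)$ satisfies (1). The set $\Phi_x(\frac a{16}\Bb)$ meets at most $C$ of the sets $\Phi_{y_j}(\frac a8\Bb)$, and for these $j$ it lies in $\Phi_{y_j}(\frac12\Bb)$. Cauchy's estimates for the transition maps give (2), after replacing $\Phi_x(z)$ by $\Phi_x(az/64)$. A finer maximal separated set gives (3).
\end{proof}

A \emph{chart} will mean one of the maps $\Phi_x$, and we identify $2\Bb$ with its image. The Chern curvature and torsion of $h$ are bounded by $C$. By (1), every holomorphic $f:\Db\to M$ satisfies
\begin{equation}\label{eq:schwarz}
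|f'(t)|_h\leq C/(1-|t|).
\end{equation}
In a chart let $\ell=\log\det h$. The form $\theta=\Levi(\ell)$ is globally defined and $-Ch\leq\theta\leq Ch$. For a function $u$ on $M$ put
\[
\theta_u=\theta+\Levi(u)\quad\text{and, in a chart,}\quad\hat u=u+\ell.
\]
Thus $\theta_u=\Levi(\hat u)$.

\section{Variations of holomorphic discs}\label{sec:discs}

In this section we set up a class of discs in which extremal problems have solutions and second variations can be estimated. Let $P[\gamma]$ be the Poisson integral of a function $\gamma$ on $\Tb$. For a function $e$ on $\Db$ let
\[
G[e](t)=\frac1\pi\int_\Db\log\Big(1+\frac{(1-|t|^2)(1-|y|^2)}{|t-y|^2}\Big)e(y)\,d\Leb(y)
\]
be its Green potential, so that $\partial_t\partial_{\bar t}G[e]=-e$.

Let $\Xc$ be the set of continuous maps $f:\overline\Db\to M$ which are holomorphic on $\Db$ and of class $W^{1,2}$ on $\Tb$. In linear coordinates, these are the functions whose derivative lies in the Hardy space $H^2$. For $f\in\Xc$ and a bounded Borel function $u$ on $M$, define
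\[
\Ec(f)=\int_\Tb|f'|_h^2,\qquad I_u(f;t)=P[u\circ f](t)+G[\theta(f')](t),\qquad I_u(f)=I_u(f;0).
\]

\subsection{Boundary estimates}

\begin{lemma}\label{lem:hardy}
If $f\in\Xc$ and $p=G[\,|f'|_h^2\,]$, then there is $\gamma\geq0$ on $\Tb$ with
\[
\int_\Tb\gamma^2\leq C\Ec(f),\qquad|f'|_h\leq P[\gamma],\qquad p(t)\leq(1-|t|)P[\gamma](t).
\]
\end{lemma}

\begin{proof}
Let $e=|f'|_h^2$ and
\[
B(\zeta)=\int_\Db\frac{1-|y|^2}{|\zeta-y|^2}\,e(y)\,d\Leb(y),\qquad\zeta\in\Tb.
\]
We first claim that
\begin{equation}\label{eq:balayage}
|f'|_h\leq P[\gamma_0]\quad\Longrightarrow\quad\|B\|_2\leq C\|\gamma_0\|_2.
\end{equation}
Let $\varphi\geq0$ on $\Tb$, and let a star denote the radial maximal function of the Poisson integral. By~\eqref{eq:schwarz},
\[
\int_\Tb B\varphi=\int_\Db P[\varphi]\,e\,d\Leb\leq C\int_\Tb\varphi^*\int_0^1\min\Big(\gamma_0^*,\frac C{1-r}\Big)^2dr\leq C\int_\Tb\varphi^*\gamma_0^*.
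\]
The Hardy--Littlewood maximal theorem and duality give the claim. Linear coordinates show that some $\gamma_0\in L^2$ satisfies the hypothesis of~\eqref{eq:balayage}. So $\|B\|_2<\infty$.

Fix $t$ and put $d=1-|t|$. If $|y-t|\geq d/2$, then $|1-\bar yt|\leq5|y-t|$, and the kernel of $G$ is at most
\[
Cd\,\frac{1-|yt|^2}{|1-\bar yt|^2}=Cd\,P\Big[\frac{1-|y|^2}{|\cdot-y|^2}\Big](t).
\]
The integral of the kernel over $|y-t|<d/2$ is at most $Cd^2$. Hence
\begin{equation}\label{eq:green}
p(t)\leq Cd\,P[B](t)+Cd^2\sup_{|y-t|\leq d/2}e(y)\leq Cd\,P[B](t)+C.
\end{equation}

The curvature bound gives $\partial_t\partial_{\bar t}\log e\geq-Ce$, so $|f'|_h\exp(-Cp)$ is subharmonic. On circles it is dominated by $\gamma_0^*\in L^2$. Hence it is at most $P[\,|f'|_h\,]$. Now fix $N\geq1$. If $dP[B](t)\leq N$, this and~\eqref{eq:green} give $|f'(t)|_h\leq C_NP[\,|f'|_h\,](t)$. Otherwise~\eqref{eq:schwarz} gives $|f'(t)|_h\leq(C/N)P[B](t)$. So $|f'|_h\leq P[\gamma_1]$, where
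\[
\gamma_1=(C/N)B+C_N|f'|_h\quad\text{on }\Tb.
\]
By~\eqref{eq:balayage}, $\|B\|_2\leq(C/N)\|B\|_2+C_N\Ec(f)^{1/2}$. Taking $N=2C$ yields $\|B\|_2+\|\gamma_1\|_2\leq C\Ec(f)^{1/2}$.

Finally, by~\eqref{eq:schwarz} and Harnack's inequality, the term $d^2\sup e$ in~\eqref{eq:green} is at most $Cd\,P[\gamma_1](t)$. So $\gamma=C(B+\gamma_1)$ works.
\end{proof}

In particular $p(t)\leq C\Ec(f)^{1/2}(1-|t|)^{1/2}$, and therefore
\begin{equation}\label{eq:coercive}
|I_u(f)|\leq\sup|u|+C\Ec(f)^{1/2}.
\end{equation}
In linear coordinates let $\Lambda(t,z)=\log\det h$, the determinant being taken in the $z$ variables. It differs locally from $\ell$ by a pluriharmonic function of $(t,z)$, so $\Levi(\Lambda)$ is the pullback of $\theta$. Writing $\Lambda_f(t)=\Lambda(t,f(t))$, we get
\begin{equation}\label{eq:Iformula}
I_u(f;t)=P[u\circ f+\Lambda_f](t)-\Lambda_f(t).
\end{equation}

\begin{corollary}\label{cor:compact}
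Any sequence $f_n\in\Xc$ with $f_n(0)$ and $\Ec(f_n)$ bounded has a subsequence converging uniformly to some $f\in\Xc$. Along it, $\Ec(f)\leq\liminf\Ec(f_n)$, and $I_u(f_n)\to I_u(f)$ for bounded continuous $u$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:hardy} gives $|f_n'(t)|_h\leq C\Ec(f_n)^{1/2}(1-|t|)^{-1/2}$, so the $f_n$ are uniformly $\frac12$-H\"older on $\overline\Db$. Since $h$ is complete, a subsequence converges uniformly. In linear coordinates along the limit it converges weakly in $W^{1,2}(\Tb)$. This and~\eqref{eq:Iformula} give the remaining claims.
\end{proof}

\subsection{Second variations}
The frames below, and the difference quotient argument for their regularity, are as in~\cite{OAI}. We also need an estimate which is linear in $\Ec(f)$.

\begin{proposition}\label{prop:variation}
Let $u$ be a smooth bounded function, and let $g$ be a Hermitian metric which is a constant multiple of $h$ outside a compact set. Suppose that
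\begin{equation}\label{eq:pair}
\tr_g\theta_u\leq m\qquad\text{and}\qquad\det g\leq e^u\det h.
\end{equation}
Then there is $C_g\geq1$ with the following property. For each $f\in\Xc$, the bundle $f^*TM$ has a holomorphic frame $V$, continuous on $\overline\Db$, and $W^{1,2}$ and $g$-orthonormal on $\Tb$, such that
\begin{enumerate}
\item $|\det V(t)|_h^2\geq\exp(-I_u(f;t))$ for $t\in\Db$,
\item $\int_\Tb|\nabla V|_h^2\leq C_g\Ec(f)$, where $\nabla$ is the Chern connection of $h$.
\end{enumerate}
Moreover, let $b(t)=1$ or $b(t)=t$. In linear coordinates put $f_\xi=f+bV\xi\in\Xc$ for small $\xi\in\Cb^m$, and let $\Delta=\sum_j\partial_{\xi_j}\partial_{\bar\xi_j}|_{\xi=0}$. Then
\begin{enumerate}\setcounter{enumi}{2}
\item $\Delta I_u(f_\xi)\leq m-|b(0)|^2\theta(V(0))$,
\item $\Delta\Ec(f_\xi)\leq C_g(1+\Ec(f))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Work in linear coordinates. Let $A\in W^{1,2}(\Tb)$ be the matrix of $g$ along $f|_\Tb$, and take $V$ from Theorem~\ref{thm:WM}. Since $AV=(V^{-1})^*$, the projection $\Pi(AV)$ to $H^2$ is constant. If a subscript $\tau$ denotes rotation by the angle $\tau$, then
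\[
\Pi\big(A(V_\tau-V)\big)=-\Pi\big((A_\tau-A)V_\tau\big).
\]
Pairing with $V_\tau-V\in H^2$ gives $\|V_\tau-V\|_2=O(\|A_\tau-A\|_2)=O(|\tau|)$. So $V\in W^{1,2}(\Tb)$. It is then continuous on $\overline\Db$, and invertible there because $V^{-1}$ is bounded.

The function $\log|\det V|^2$ is harmonic, and on $\Tb$ it equals $-\log\det A\geq-u\circ f-\Lambda_f$. With~\eqref{eq:Iformula} this gives (1). Also by~\eqref{eq:Iformula},
\[
\Delta I_u(f_\xi)=\int_\Tb\theta_u(V)-|b(0)|^2\theta(V(0)).
\]
On $\Tb$ we have $\theta_u(V)=\tr_g\theta_u\leq m$, which gives (3).

For (2), let $Q$ be the Gram matrix of $V$ with respect to $g$, and let $p,\gamma$ be as in Lemma~\ref{lem:hardy}. Since $g$ has bounded curvature, $\log|V\xi|_g^2-C_gp$ is subharmonic for each $\xi\neq0$. The same holds for the dual frame. The maximum principle gives
\[
e^{-C_gp}\,\mathrm{Id}\leq Q\leq e^{C_gp}\,\mathrm{Id}.
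\]
At almost every point of $\Tb$ the functions $f'$, $V'$ and $P[\gamma]$ have radial limits. At such a point the radial derivative of $Q$ exists and has norm at most $C_g\gamma$. The tangential derivative vanishes a.e., so $|\partial_tQ|\leq C_g\gamma$ a.e.\ on $\Tb$. The entries of $\partial_tQ$ are $\langle\nabla^g_tV_j,V_k\rangle_g$, the frame is orthonormal on $\Tb$, and $\nabla^g-\nabla$ is a bounded tensor. This proves (2).

For almost every $t\in\Tb$, $f_\xi'(t)$ is a holomorphic section of $TM$ along $\xi\mapsto f_\xi(t)$. Its covariant derivative in $\xi_j$ at $0$ is $\nabla_t(bV_j)$ plus a torsion term. Hence
\[
\Delta|f_\xi'(t)|_h^2\leq C\big(|\nabla(bV)|_h^2+|V|_h^2|f'|_h^2\big).
\]
Since $|V|_h\leq C_g$ on $\Tb$, part (4) follows from (2).
\end{proof}

\section{A weak K\"ahler--Einstein metric}\label{sec:weak}

In this section we apply Perron's method to the equation $\det\theta_u=e^u\det h$. Call a smooth function $v$ on an open set a \emph{supersolution} if there is no point at which
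\begin{equation}\label{eq:sub}
\theta_v\geq0\quad\text{and}\quad\det\theta_v\geq e^v\det h.
\end{equation}
Adding a positive constant preserves this property. Fix $C_0=C_0(m,a)$ such that $\theta<\frac12e^{C_0/m}h$. Let $\Sc$ be the set of supersolutions $u\leq C_0$ on $M$ which equal $C_0$ outside a compact set. It contains the constant $C_0$.

Let $u\in\Sc$. At each point some Hermitian inner product $g$ satisfies~\eqref{eq:pair} strictly. If $\theta_u>0$, take $g$ slightly larger than $\theta_u$. Otherwise take $g$ very small on an eigenvector with nonpositive eigenvalue and large on the others. Where $u$ is locally equal to $C_0$, take $g=\frac12e^{C_0/m}h$. The conditions~\eqref{eq:pair} are convex in $g^{-1}$, so a partition of unity gives a metric $g$ to which Proposition~\ref{prop:variation} applies. We fix one such $g$ for each $u$, and write $C_u$ for $C_g$.

\begin{theorem}\label{thm:psi}
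The function $\psi=\inf_{u\in\Sc}u$ satisfies $|\psi|\leq C$, and it is the pointwise limit of a decreasing sequence $u_n\in\Sc$. In every chart $\hat\psi$ is plurisubharmonic, $\MA(\hat\psi)\geq c\Leb$, and the mollifications of $\hat\psi$ satisfy $\det\Levi\geq c$.
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{lem:lower}
Every $u\in\Sc$ satisfies $u\geq-C$.
\end{lemma}

\begin{proof}
Fix $x\in M$. For $0<\eta\leq1$ let
\[
S(\eta)=\max\big\{|f'(0)|_h^2-I_u(f)-\eta\Ec(f):f\in\Xc,\ f(0)=x\big\}.
\]
By~\eqref{eq:schwarz}, \eqref{eq:coercive} and Corollary~\ref{cor:compact}, the maximum is attained at some $f^\eta$. Write $I=I_u(f^\eta)$ and $\Ec=\Ec(f^\eta)$. The constant disc shows that $S(\eta)\geq-u(x)\geq-C_0$, so $\eta\Ec\leq C-I$.

Vary $f^\eta$ as in Proposition~\ref{prop:variation} with $b(t)=t$. The center is fixed, and the derivative at $0$ changes by $V(0)\xi$. Maximality and the arithmetic--geometric mean inequality give
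\begin{equation}\label{eq:AMGM}
me^{-I/m}\leq|V(0)|_h^2\leq m+C_u\eta(1+\Ec).
\end{equation}
The right side is at most $m+C_u(C-I)$. So $-I$, and with it $S(\eta)$, is bounded above independently of $\eta$. As $S$ is monotone, it has a finite limit as $\eta\to0$. Therefore
\[
\tfrac12\eta\Ec\leq S(\eta/2)-S(\eta)\to0.
\]
Now~\eqref{eq:AMGM} gives $\liminf_{\eta\to0}I\geq0$. Since $-u(x)\leq S(\eta)\leq C-I$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:min}
Let $u\in\Sc$, and let $v$ be a supersolution on an open set $\Omega$ such that $\{x\in\Omega:v\leq u\}$ is compact. For each $\kappa>0$ there is $\tilde u\in\Sc$ with $\tilde u\leq u$ on $M$ and $\tilde u\leq v+\kappa$ on $\Omega$.
\end{lemma}

\begin{proof}
Add a constant in $(0,\kappa)$ to $v$. By Sard's theorem we may then assume that $0$ is a regular value of $v-u$, and that $\{v-u\leq\tau\}$ is compact for small $\tau>0$. Choose a smooth $\chi$ with $\chi(y)=y$ for $y\leq-1$, $\chi(y)=0$ for $y\geq1$, and $\chi''<0$ on $(-1,1)$. Let
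\[
u_\tau=u+\tau\chi\big((v-u)/\tau\big)\text{ on }\Omega,\qquad u_\tau=u\text{ elsewhere}.
\]
Then $u_\tau\leq\min(u,v)$ on $\Omega$, and
\[
\theta_{u_\tau}=(1-\chi')\theta_u+\chi'\theta_v+\tau^{-1}\chi''\,|\partial(v-u)|^2.
\]
Suppose that $u_{\tau_n}$ satisfies~\eqref{eq:sub} at $x_n$, where $\tau_n\to0$. Then $|v-u|<\tau_n$ at $x_n$. After passing to a subsequence, $x_n\to x\in\{v=u\}$ and $(v-u)(x_n)/\tau_n\to y\in[-1,1]$. If $|y|<1$, the last term tends to $-\infty$ in some direction, which is impossible. If $|y|=1$, drop this nonpositive term and pass to the limit. Then $u$ or $v$ satisfies~\eqref{eq:sub} at $x$, which is also impossible. So $u_\tau\in\Sc$ for small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:psi}]
The bound is Lemma~\ref{lem:lower}. The function $\psi$ is upper semicontinuous, and it is the infimum of a sequence $v_n\in\Sc$ in which we list each term infinitely often. Lemma~\ref{lem:min}, applied to $v_n+1/n$, gives $u_n\in\Sc$ with $u_n\leq u_{n-1}$ and $u_n\leq v_n+2/n$. So $u_n\downarrow\psi$.

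Suppose a $\mathcal C^2$ function $q$ touches $\psi$ from above at $x$ and does not satisfy~\eqref{eq:sub} there. Use a chart centered at $x$. Replacing $q$ by its Taylor polynomial plus a small multiple of $|z|^2$, we may assume that $q$ is smooth. For small $\kappa$ and $r$, the function $v=q+\kappa(|z|^2-r^2/2)$ is a supersolution on $r\Bb$, and $v>\psi$ on $\{3r/4\leq|z|\leq r\}$. By compactness $v>u_n$ on this annulus for large $n$. Since $v(x)<\psi(x)$, Lemma~\ref{lem:min} gives $\tilde u\in\Sc$ with $\tilde u(x)<\psi(x)$, a contradiction. So $q$ satisfies~\eqref{eq:sub} at $x$, and Theorem~\ref{thm:pluri}(3) finishes the proof.
\end{proof}

For $f\in\Xc$ the function $\psi\circ f-G[\theta(f')]$ is subharmonic. So
\begin{equation}\label{eq:jensen}
\psi(f(t))\leq I_\psi(f;t)\leq I_u(f;t)\qquad(u\in\Sc).
\end{equation}
Define
\[
H(f)=I_\psi(f)-\psi(f(0))\geq0,\qquad\sigma(\epsilon)=\sup_{f\in\Xc}\big(\epsilon|f'(0)|_h^2-H(f)\big).
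\]
By~\eqref{eq:schwarz}, $0\leq\sigma(\epsilon)\leq C\epsilon$.

\section{Local approximation by strictly plurisubharmonic functions}\label{sec:approx}

Let $\beta(z)=-\log(1-|z|^2)$. This section is devoted to the following approximation theorem.

\begin{theorem}\label{thm:approx}
There is $c_0=c_0(m,a)>0$ such that: if $0<\epsilon\leq1$ and $\delta=c_0\epsilon$, then in every chart there is a $C_\epsilon$-Lipschitz function $v$ on $\frac34\Bb$ with
\[
\Levi(v)\geq2\delta\Euc\qquad\text{and}\qquad\hat\psi-\sigma(\epsilon)\leq v\leq\hat\psi+\delta\beta.
\]
\end{theorem}

Since $\sigma(\epsilon)\leq C\epsilon$, letting $\epsilon\to0$ gives the following.

\begin{corollary}\label{cor:cont}
The function $\psi$ is continuous.
\end{corollary}

We begin by lowering each $u\in\Sc$ to a function whose second derivatives are bounded above along ellipsoids of controlled shape.

\begin{lemma}\label{lem:w}
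For $u\in\Sc$ and $0<\epsilon\leq1$ there is a continuous function $w$ on $M$ with $\psi-\sigma(\epsilon)\leq w\leq u$ and the following property. In every chart there is $r_0>0$ such that each $z\in\overline\Bb$ admits a matrix $L$ with $|L|^2\leq C/\epsilon$, $|\det L|\geq c$, and
\[
\int_\Bb\hat w(z+rL\xi)\,d\xi\leq\hat w(z)+Cr^2\qquad(0<r\leq r_0).
\]
\end{lemma}

The radius $r_0$ may depend on all of the data, but $C$ and $c$ do not.

\begin{proof}
Let $\eta=1/C_u$ and
\[
J(f)=I_u(f)-\epsilon|f'(0)|_h^2+\eta\log(1+\Ec(f)),\qquad w(x)=\inf_{f(0)=x}J(f).
\]
Constant discs give $w\leq u$, while~\eqref{eq:jensen} gives
\[
J(f)\geq\psi(f(0))-\sigma(\epsilon)+\eta\log(1+\Ec(f)).
\]
So $w\geq\psi-\sigma(\epsilon)$. By Corollary~\ref{cor:compact} the infimum is attained, and all minimizers satisfy $\Ec\leq e^{C/\eta}$.

Let $f$ be a minimizer with center $z$ in the given chart. Take $V$ from Proposition~\ref{prop:variation}, and let $L$ be the matrix of $V(0)$ in the chart. For both variations,
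\begin{equation}\label{eq:logE}
\eta\,\Delta\log(1+\Ec(f_\xi))\leq\eta\,\frac{\Delta\Ec(f_\xi)}{1+\Ec(f)}\leq1.
\end{equation}
Minimality under the variation with $b(t)=t$ gives $\epsilon|V(0)|_h^2\leq m+1$. So $|L|^2\leq C/\epsilon$. Also $I_u(f)\leq w(z)+C\leq C$, so $|\det L|\geq c$.

Now take $b=1$. The map $\xi\mapsto f_\xi(0)$ is biholomorphic near $0$, with derivative $L$. Define $q$ near $z$ by
\[
q(f_\xi(0))=J(f_\xi)+\ell(f_\xi(0)).
\]
Then $q$ is smooth, $q\geq\hat w$, and $q(z)=\hat w(z)$. The curvature bound and~\eqref{eq:schwarz} give $\Delta|f_\xi'(0)|_h^2\geq-C|L|^2$. By Proposition~\ref{prop:variation}(3) and~\eqref{eq:logE},
\[
\Levi(q)_z(L)\leq m+1+C\epsilon|L|^2\leq C.
\]

Let $z$ vary in a compact set. By Corollary~\ref{cor:compact}, the graphs of the minimizers lie in compact subsets of finitely many systems of linear coordinates. In these coordinates $f$ and $V$ are bounded in $W^{1,2}(\Tb)$, by Proposition~\ref{prop:variation}(2). The matrices $L^{\pm1}$ are bounded as well. So $q$ is defined on a ball about $z$ of radius independent of $z$, and its $\mathcal C^3$ norm is bounded independently of $z$. It follows that $w$ is locally Lipschitz. It also follows that
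\[
\int_\Bb\hat w(z+rL\xi)\,d\xi\leq\hat w(z)+\frac{r^2}{m+1}\Levi(q)_z(L)+O(r^3)
\]
uniformly in $z\in\overline\Bb$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Fix a chart and $u\in\Sc$. Take $w$ from Lemma~\ref{lem:w} and write $\sigma=\sigma(\epsilon)$. The number $c_0\leq1$ will be chosen in Step 3, and the constants $C,c$ below do not depend on it. On $\Bb$ let
\[
o=\hat w+\delta\beta-2\delta|z|^2,
\]
and let $U$ be the largest plurisubharmonic minorant of $o$. Put
\[
N=(U-\hat\psi+\sigma+2\delta)/\delta.
\]
The function $\hat\psi-\sigma-2\delta+\delta\beta$ is a plurisubharmonic minorant of $o$, so $\beta\leq N\leq\beta+C/\delta$.

\medskip\noindent\emph{Step 1: the mean value inequality passes to $U$.}
Multiply the matrix in Lemma~\ref{lem:w} by $1-|z|^2$. The second derivatives of $\beta$ are at most $C(1-|z|)^{-2}$ within distance $(1-|z|)/2$ of $z$, and $\delta\leq\epsilon$. So there is $r_1>0$ such that each $z\in\Bb$ admits a matrix $L$ with $z+r_1L\overline\Bb\subset\Bb$ and
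\begin{equation}\label{eq:obstacle}
|L|^2\leq\frac C\epsilon,\quad|\det L|\geq ce^{-m\beta(z)},\quad\int_\Bb o(z+rL\xi)\,d\xi\leq o(z)+Cr^2
\end{equation}
for $0<r\leq r_1$.

Fix such an $r$ and a disc $f$ centered at $z$ as in Theorem~\ref{thm:pluri}(1). After adjusting $C$ and $c$, a matrix satisfying~\eqref{eq:obstacle} at one point does so at nearby points, for this $r$. So we can choose a Borel function $L(\zeta)$ on $\Tb$, with finitely many values, which satisfies~\eqref{eq:obstacle} at $f(\zeta)$. Theorem~\ref{thm:WM} gives a holomorphic $V$, with $V^{\pm1}$ bounded, such that $VV^*=LL^*$ a.e.\ on $\Tb$. Thus $V$ is $L$ times a unitary matrix there.

For $\xi\in\Bb$, the disc $f+rV\xi$ has boundary values in a compact subset of $\Bb$, so its image lies in such a subset. Since $U$ is plurisubharmonic and $U\leq o$,
\[
\int_\Bb U(z+rV(0)\xi)\,d\xi\leq\int_\Bb\int_\Tb o(f+rV\xi)\,d\xi\leq\int_\Tb o\circ f+Cr^2.
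\]
Moreover $|V(0)|^2\leq C/\epsilon$, and
\[
\log|\det V(0)|=\int_\Tb\log|\det L|\geq\log c-m\int_\Tb\beta\circ f.
\]
Finally, $\int_\Tb o\circ f\geq\hat\psi(z)-\sigma-2\delta+\delta\int_\Tb\beta\circ f$.

Now let $f$ run through a sequence with $\int_\Tb o\circ f\to U(z)$. Then $\limsup\int_\Tb\beta\circ f\leq N(z)$. Take a limit of the matrices $V(0)$. For each $z\in\Bb$ and each small $r$ (locally uniformly in $z$) we obtain a matrix $L$ with
\begin{equation}\label{eq:envelope}
|L|^2\leq\frac C\epsilon,\quad|\det L|\geq ce^{-mN(z)},\quad\int_\Bb U(z+rL\xi)\,d\xi\leq U(z)+Cr^2.
\end{equation}

\medskip\noindent\emph{Step 2: regularity of $U$.}
For $z$ in a compact subset of $\Bb$, the singular values of $L$ in~\eqref{eq:envelope} are at least some $\lambda>0$ which is independent of $u$ and the chart. Means of a plurisubharmonic function over tori increase with each radius. So the mean in~\eqref{eq:envelope} is at least the mean of $U$ over $z+\lambda r\Bb$. Letting $r\to0$ shows that the distributional Laplacian of $U$ lies between $0$ and $C\lambda^{-2}$.

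Hence $U\in W^{2,p}_{\rm loc}$ for all $p<\infty$, and the Lipschitz constant of $U$ on $\frac34\Bb$ is bounded in terms of $m,a,\epsilon,c_0$. It also follows that $U$ has a second order Taylor expansion almost everywhere, and that
\[
\MA(U+\kappa|z|^2)=\det(\Levi(U)+\kappa\Euc)\,d\Leb\qquad(\kappa\geq0).
\]
Letting $r\to0$ in~\eqref{eq:envelope}, we get at almost every $z$ a matrix $L$ with
\begin{equation}\label{eq:pointwise}
|L|^2\leq C/\epsilon,\qquad|\det L|\geq ce^{-mN(z)},\qquad\Levi(U)_z(L)\leq C.
\end{equation}

\medskip\noindent\emph{Step 3: comparison with $\hat\psi$.}
Let $v_u=U+2\delta|z|^2$ and $D=\{v_u<\hat\psi-\sigma\}$. On $D$ we have $\beta\leq N<2$, so $D$ is relatively compact in $\Bb$. Also $U<o$ on $D$. By Theorem~\ref{thm:pluri}(1), $\det\Levi(U)=0$ a.e.\ on $D$.

At almost every point of $D$, let $A$ be the matrix of $\Levi(U)$ in the basis formed by the columns of the matrix $L$ in~\eqref{eq:pointwise}. Then $A\geq0$, $\det A=0$ and $\tr A\leq C$. Since $\delta|L|^2\leq Cc_0$ and $|\det L|\geq c$,
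\[
\det\Levi(v_u)\leq C\det(A+Cc_0\,\mathrm{Id})\leq Cc_0.
\]
Theorems~\ref{thm:pluri}(2) and~\ref{thm:psi} now give
\[
c\Leb(D)\leq\int_D\MA(\hat\psi)\leq\int_D\MA(v_u)\leq Cc_0\Leb(D).
\]
Fix $c_0<c/C$. Then $\Leb(D)=0$, and since both functions are plurisubharmonic, $D$ is empty. Thus
\[
\hat\psi-\sigma\leq v_u\leq\hat u+\delta\beta.
\]
Apply this to the sequence $u_n\downarrow\psi$. By Step 2, a subsequence of $v_{u_n}$ converges uniformly on $\frac34\Bb$, and the limit is the required function.
\end{proof}

\section{Strict subharmonicity along discs}\label{sec:null}

In this section we improve the trivial bound $\sigma(\epsilon)\leq C\epsilon$.

\begin{theorem}\label{thm:null}
For every $f_0\in\Xc$ and every integer $n\geq1$,
\[
|f_0'(0)|_h^2\leq Cn^{-1/(m+1)}+C2^nH(f_0).
\]
Consequently $\sigma(\epsilon)/\epsilon\to0$ as $\epsilon\to0$, at a rate depending only on $m$ and $a$.
\end{theorem}

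The idea is to maximize the size of a disc minus $1/\tau$ times its cost, the cost being a variant of $H$. Second variations show that a large maximizer costs at least a multiple of $\tau$. The maximum then drops by a definite amount each time $\tau$ is halved, and this can happen only boundedly often.

\begin{proof}
Use the chart centered at $f_0(0)$, and let $\Yc=\{f\in\Xc:f(0)\in\frac14\overline\Bb\}$. Norms without a subscript are Euclidean norms in this chart. By~\eqref{eq:schwarz} there is $\rho=\rho(m,a)<\frac18$ such that each $f\in\Yc$ maps $4\rho\Db$ into $\frac12\Bb$, with $|f'|\leq C$ there. Let $\nu$ be normalized area measure on $\rho\Db$, and put
\[
\Gamma(f)=\int|f'|^2d\nu-C_1|f(0)|^2.
\]
Here $C_1=C_1(m,a)$ is chosen so that $\Gamma(f)<0$ whenever $|f(0)|=\frac14$.

Fix $\kappa\in(0,1)$. By Theorem~\ref{thm:psi} and Corollary~\ref{cor:cont}, there is a smooth plurisubharmonic function $\varphi$ on $\frac34\Bb$ with
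\[
\hat\psi\leq\varphi\leq\hat\psi+\kappa\qquad\text{and}\qquad\det\Levi(\varphi)\geq c.
\]
For $u\in\Sc$ and $f\in\Yc$, the function $R_f(t)=I_u(f;t)+\ell(f(t))$ is harmonic on $4\rho\Db$. By~\eqref{eq:jensen}, $R_f\geq\varphi\circ f-\kappa$. For $0<\eta\leq1/C_u$ define
\[
K(f)=R_f(0)+\kappa-\int\varphi\circ f\,d\nu+\eta\log(1+\Ec(f)).
\]
Now $R_f(0)+\kappa$ is at least the mean of $\varphi\circ f$ over $|t|=2\rho$. So Green's formula gives
\begin{equation}\label{eq:cost}
K(f)\geq c\int\Levi(\varphi)(f')\,d\nu+\eta\log(1+\Ec(f))\geq0.
\end{equation}
Also $\int\varphi\circ f_0\,d\nu\geq\hat\psi(0)$. By Theorem~\ref{thm:psi} and monotone convergence, we can fix $u$ and then $\eta$ so that
\begin{equation}\label{eq:f0}
K(f_0)\leq H(f_0)+3\kappa.
\end{equation}

For $0<\tau\leq1$ let
\[
\mu(\tau)=\max_{f\in\Yc}\big(\Gamma(f)-K(f)/\tau\big).
\]
The maximum exists by~\eqref{eq:cost} and Corollary~\ref{cor:compact}. The function $\mu$ is nondecreasing and at most $C$. We claim that if $\tau\leq\frac12$ and $\mu(\tau)>0$, then
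\begin{equation}\label{eq:doubling}
\mu(\tau)^{m+1}\leq C\big(\mu(2\tau)-\mu(\tau)\big).
\end{equation}

Let $f$ be a maximizer. Then $\Gamma(f)>0$, so $|f(0)|<\frac14$, and both variations of Proposition~\ref{prop:variation} stay in $\Yc$. Also $K(f)\leq C$, so $R_f(0)\leq C$. Since $R_f\geq-C$, Harnack's inequality gives $R_f\leq C$ on $\rho\Db$. Write the frame $V$ as a matrix in the chart. By Proposition~\ref{prop:variation}(1),
\begin{equation}\label{eq:det}
|\det V|^2\geq e^{-R_f}\geq c\quad\text{on }\rho\Db.
\end{equation}

Let $T=\Levi(\varphi)(V)\geq0$. By maximality, $\tau\Delta\Gamma(f_\xi)\leq\Delta K(f_\xi)$. By Proposition~\ref{prop:variation}(3) and~\eqref{eq:logE}, this implies
\[
\tau\int|(bV)'|^2d\nu-\tau C_1|b(0)|^2|V(0)|^2\leq m+1-\int|b|^2T\,d\nu.
\]
Power series show that $|V(0)|^2\leq\int|V|^2d\nu\leq\int|(tV)'|^2d\nu$. Taking first $b(t)=t$ and then $b=1$, we obtain
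\begin{equation}\label{eq:two}
\int|V|^2d\nu\leq\frac{m+1}\tau\qquad\text{and}\qquad\int T\,d\nu\leq C.
\end{equation}

In the basis $V$, the form $\Levi(\varphi)$ has trace $T$, and by~\eqref{eq:det} it has determinant at least $c$. Its least eigenvalue is therefore at least $c/T^{m-1}$. Hence
\[
|f'|^2\leq C\,\Levi(\varphi)(f')\,|V|^2\,T^{m-1}\quad\text{on }\rho\Db.
\]
Take $(m+1)$-st roots and apply H\"older's inequality. Using $|f'|\leq C$, \eqref{eq:cost} and~\eqref{eq:two},
\[
\mu(\tau)^{m+1}\leq\Gamma(f)^{m+1}\leq C\Big(\int|f'|^{2/(m+1)}d\nu\Big)^{m+1}\leq C\,\frac{K(f)}\tau.
\]
On the other hand,
\[
\mu(2\tau)\geq\Gamma(f)-\frac{K(f)}{2\tau}=\mu(\tau)+\frac{K(f)}{2\tau}.
\]
This proves~\eqref{eq:doubling}.

If $\mu(2^{-n})>0$, sum~\eqref{eq:doubling} over $\tau=2^{-1},\dots,2^{-n}$ to get $n\,\mu(2^{-n})^{m+1}\leq C$. So in all cases $\mu(2^{-n})\leq Cn^{-1/(m+1)}$. By~\eqref{eq:f0},
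\[
|f_0'(0)|^2\leq\Gamma(f_0)\leq Cn^{-1/(m+1)}+2^n\big(H(f_0)+3\kappa\big).
\]
Letting $\kappa\to0$ gives the first assertion. It implies that $\sigma(\epsilon)\leq C\epsilon n^{-1/(m+1)}$ whenever $C2^n\epsilon\leq1$, which gives the second.
\end{proof}

\section{The proof of Theorem~\ref{thm:KE}}\label{sec:KE}

We patch the functions of Theorem~\ref{thm:approx} by Richberg's method~\cite{Ric}.

\begin{proposition}\label{prop:kahler}
There is a smooth function $w$ on $M$ with $\theta_w\geq ch$ whose derivatives of order $k\geq0$ are bounded by $C_k$ on $\Bb$ in every chart.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:null} we can fix $\epsilon=\epsilon(m,a)$ such that $\sigma(\epsilon)\leq\delta/100$, where $\delta=c_0\epsilon$. In each chart $\Phi_{x_i}$ of Lemma~\ref{lem:charts}(3), mollify the function $v$ of Theorem~\ref{thm:approx} at a small scale depending only on $m$ and $a$. This gives $v_i$ on $\frac23\Bb$, with uniformly bounded derivatives of each order, such that $v\leq v_i\leq v+\delta/100$ and $\Levi(v_i)\geq2\delta\Euc$. Let
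\[
w_i=v_i-\tfrac32\delta|z|^2-\ell.
\]
Then $\theta_{w_i}\geq\frac12\delta\Euc\geq ch$. For $\frac12\leq|z|\leq\frac35$ we have $\beta-\frac32|z|^2\leq-0.08$. So
\[
w_i\geq\psi-0.03\,\delta\ \text{ if }|z|\leq\tfrac1{10},\qquad w_i\leq\psi-0.07\,\delta\ \text{ if }\tfrac12\leq|z|\leq\tfrac35.
\]

Define $w(x)$ to be the regularized maximum, with parameter $\delta/100$, of the numbers $w_i(x)$ with $x\in\Phi_{x_i}(\frac35\Bb)$. The regularized maximum is smooth, convex, and nondecreasing in each argument, it commutes with adding a constant, and an argument may be omitted when it lies $2\delta/100$ below another~\cite[Lemma I.5.18]{Dem}. The sets $\Phi_{x_i}(\frac1{10}\Bb)$ cover $M$, so $w_i$ may be omitted where $|z|\geq\frac12$. Hence $w$ is smooth and $\theta_w\geq ch$. The derivative bounds hold because at most $C$ functions occur at each point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KE}]
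The form $g_0=\theta_w$ is a K\"ahler metric comparable to $h$, so it is complete. Apply Theorem~\ref{thm:CY} with $F=w+\log(\det h/\det g_0)$. The resulting metric $g=\theta_{w+\varphi}$ satisfies $\det g=e^{w+\varphi}\det h$. Therefore
\[
\Ric(g)=-\Levi(\log\det g)=-g.
\]
It is comparable to $h$, and hence to $k_M$, with constants depending only on $m$ and $a$. In the charts, which are embeddings, $g$ is uniformly comparable to $\Euc$ and has uniformly bounded derivatives of each order. This bounds the curvature and its covariant derivatives, and it bounds the injectivity radius from below.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:bergman}

In this section $M$ is \textsf{wHHR} with constant $s$, and $C,c$ depend only on $m$ and $s$. Once a complete K\"ahler metric is available the argument is standard, and we follow~\cite{Sib,Zim,BD}.

Fix $x\in M$, and take $\Phi,\phi$ from Definition~\ref{defn:wHHR}. Identify $\Bb$ with $\Phi(\Bb)$. Let $\chi:\Bb\to[0,1]$ be a fixed smooth function with compact support which equals $1$ on $\frac34\Bb$. For $y\in\frac12\Bb$ put
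\[
\lambda_y=\chi\log\frac{|z-y|}2+A(\phi-1),
\]
where the first term is extended by zero. If $A=A(m,s)$ is large, then $\lambda_y\leq0$ is plurisubharmonic on $M$, and $\Levi(\lambda_y)\geq\Euc$ on $\Bb$.

\begin{lemma}\label{lem:sibony}
On $\frac12\Bb$ we have $c|X|\leq k_M(y;X)\leq2|X|$. In particular, $M$ is uniformly hyperbolic with a constant depending only on $m$ and $s$.
\end{lemma}

\begin{proof}
If $f:\Db\to M$ is holomorphic and $f(0)=y$, the maximum principle gives $\lambda_y(f(t))\leq\log|t|$. Letting $t\to0$ yields $|f'(0)|\leq2e^A$, which is the lower bound. Affine discs in $\Bb$ give the upper bound. The embeddings $z\mapsto\Phi(z/2)$ then satisfy Definition~\ref{defn:UH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:sibony} and Theorem~\ref{thm:KE} give part (2) and the comparison of $g$ with $k_M$. In particular $g$, $h$ and $\Euc$ are comparable on $\frac12\Bb$.

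Let $\chi_1$ be a fixed cutoff function with compact support in $\frac12\Bb$ and equal to $1$ near $0$. Let $Q$ be the constant $1$ or a linear function of norm $1$. Apply Theorem~\ref{thm:L2} with the metric $g$, the weight $\lambda=(2m+2)\lambda_0$, and
\[
T=\bar\partial(\chi_1Q\,dz^1\wedge\dots\wedge dz^m).
\]
We obtain $F$ with $\bar\partial F=T$ and $\int|F|_g^2e^{-\lambda}dV_g\leq C$. Near $0$ the form $F$ is holomorphic and $e^{-\lambda}$ is comparable to $|z|^{-2m-2}$. So the $1$-jet of $F$ at $0$ vanishes. Since $\lambda\leq0$, the form $\chi_1Q\,dz^1\wedge\dots\wedge dz^m-F$ is holomorphic on $M$, has $L^2$ norm at most $C$, and has the $1$-jet of $Q$ at $0$.

Let $\mathsf k$ be the coefficient of the diagonal Bergman kernel in an embedded coordinate ball. Cauchy's estimates bound $\mathsf k$ and each of its derivatives on the concentric ball of half the radius. Recall the extremal formulas
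\[
\mathsf k(0)=\sup|f(0)|^2,\qquad\Levi(\log\mathsf k)_0(X)=\mathsf k(0)^{-1}\sup_{f(0)=0}|df_0(X)|^2,
\]
where $f$ runs over the coefficients of holomorphic $(m,0)$-forms on $M$ of norm at most $1$. The forms just constructed show that, at $x$, the Bergman kernel is at least $c\,dV_h$ and the Bergman metric is at least $ch$.

Since $x$ was arbitrary, in every chart of Lemma~\ref{lem:charts} we have $c\leq\mathsf k\leq C$ on $\Bb$, with uniformly bounded derivatives of each order. So the Bergman metric $\Levi(\log\mathsf k)$ lies between $ch$ and $Ch$ and has uniformly bounded derivatives in these charts. It is therefore complete, has bounded geometry, and is $C$-biLipschitz to $k_M$ and to $g$.
\end{proof}

\begin{thebibliography}{LSWZ}

\bibitem[BD]{BD} S.~Boucksom and S.~Diverio, \emph{A note on Lang's conjecture for quotients of bounded domains}, \'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021), Art.~5.

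\bibitem[BT]{BT} E.~Bedford and B.~A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem[Cat]{Cat} D.~Catlin, \emph{Estimates of invariant metrics on pseudoconvex domains of dimension two}, Math. Z. \textbf{200} (1989), 429--466.

\bibitem[CY]{CY} S.-Y. Cheng and S.-T. Yau, \emph{On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. \textbf{33} (1980), 507--544.

\bibitem[De1]{Dem82} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 457--511.

\bibitem[De2]{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[EGZ]{EGZ} P.~Eyssidieux, V.~Guedj, and A.~Zeriahi, \emph{Viscosity solutions to degenerate complex Monge--Amp\`ere equations}, Comm. Pure Appl. Math. \textbf{64} (2011), 1059--1094.

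\bibitem[For]{For} F.~Forstneri\v c, \emph{Manifolds of holomorphic mappings from strongly pseudoconvex domains}, Asian J. Math. \textbf{11} (2007), 113--126.

\bibitem[LSWZ]{LSWZ} Y.~Li, H.~Sun, Z.~Wang, and X.~Zhou, \emph{Disc functionals and rational curves}, arXiv:2611.30833.

\bibitem[LSY]{LSY} K.~Liu, X.~Sun, and S.-T. Yau, \emph{Canonical metrics on the moduli space of Riemann surfaces I}, J. Differential Geom. \textbf{68} (2004), 571--637.

\bibitem[OAI]{OAI} OpenAI, \emph{Canonical ampleness of compact hyperbolic K\"ahler manifolds}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[Pol]{Pol} E.~A. Poletsky, \emph{Plurisubharmonic functions as solutions of variational problems}, Proc. Sympos. Pure Math. \textbf{52}, Part 1 (1991), 163--171.

\bibitem[QT]{QT} X.~Qin and Y.~Tian, \emph{Hyperbolicity, canonical ampleness, and compact complex spaces of general type}, arXiv:2611.41453.

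\bibitem[Ric]{Ric} R.~Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. \textbf{175} (1968), 257--286.

\bibitem[Roy]{Roy} H.~L. Royden, \emph{Remarks on the Kobayashi metric}, Several complex variables II, Lecture Notes in Math. \textbf{185} (1971), 125--137.

\bibitem[Sib]{Sib} N.~Sibony, \emph{A class of hyperbolic manifolds}, Recent developments in several complex variables, Ann. of Math. Stud. \textbf{100} (1981), 357--372.

\bibitem[WM]{WM} N.~Wiener and P.~Masani, \emph{The prediction theory of multivariate stochastic processes I}, Acta Math. \textbf{98} (1957), 111--150.

\bibitem[WY]{WY} D.~Wu and S.-T. Yau, \emph{Invariant metrics on negatively pinched complete K\"ahler manifolds}, J. Amer. Math. Soc. \textbf{33} (2020), 103--133.

\bibitem[Yeu]{Yeu} S.-K. Yeung, \emph{Geometry of domains with the uniform squeezing property}, Adv. Math. \textbf{221} (2009), 547--569.

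\bibitem[Zha]{Zha} S.~Zhang, \emph{Remark on Kobayashi's conjecture: a volume Schwarz lemma}, arXiv:2611.26524.

\bibitem[Zim]{Zim} A.~Zimmer, \emph{Weakly holomorphic homogeneous regular manifolds}, arXiv:2503.17848.

\end{thebibliography}

\end{document}
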